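# Cooling many-body quantum systems with a one-bit magnetization detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $N$ spins with an unknown two-body Hamiltonian can be polarized from any state, with infidelity $\epsilon$, using uniform pulses and a detector that reports only the sign of the total magnetization. The protocol takes $\tilde O(N^3/\epsilon)$ measurements if the Larmor frequencies are separated, or if the secular interaction is a generic bounded-degree Ising coupling. Arbitrarily weak fluctuating local fields also suffice, for every two-body Hamiltonian, at a cost polynomial in their inverse strength. A moving sign detector achieves the same fidelity in polynomial time for every block size, and a moving single-spin detector needs only $O(N\log(N/\epsilon))$ measurements. Adiabatic demagnetization then prepares the ground state whenever the demagnetization path is gapped.

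## I. Introduction

Bringing a many-body system to its ground state is a basic task of quantum control. Unitary driving conserves entropy, so a hot system must either be coupled to something colder or be measured and steered by feedback. Feedback is hardest when the detector is coarse. It then learns little from each measurement, while its back-action can still be large.

Elsayed [1] proposed polarizing spins by binary measurements and uniform radiofrequency (RF) pulses, and then demagnetizing them adiabatically. The evidence was numerical. A moving single-spin detector gave a ground-state fidelity of 93% for 14 spins. A detector reading the sign of the magnetization of 6 out of 18 spins reached 75% polarization when moving and 50% when fixed. Performance fell as the block grew, and blocks exceeding half the system were advised against. That work left open how the cost scales with $N$, and whether a detector spanning the whole system could be used. Feedback on the total magnetization had earlier been shown to cool classical spins [2].

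Other approaches use different resources. Collective feedback has reduced the spin fluctuations of atomic and nuclear ensembles [3,4]. Collective decay into a cold cavity can polarize an ensemble when assisted by local dephasing [5]. Interacting networks can be purified through a resettable ancilla [6] or a cooled subsystem [7,8], with convergence proofs that are asymptotic in time. With two cold bath modes per site, weakly interacting fermions can be cooled in polylogarithmic time [9]. We know of no finite-time guarantee for a one-bit collective detector.

Here we give such a guarantee and answer both questions of Ref. [1], with a modified feedback rule. We alternate the cooling of one collective mode with mixing among modes, as in stochastic cooling [10] and Ref. [5]. We use a long run of favorable outcomes as a filter, as in Refs. [1,11]. The new step is to tilt the measurement axis away from the target direction and randomize its azimuth. We prove that this makes a sign detector sensitive to a single collective excitation, even when the total spin is unknown. We then prove mixing inequalities that hold for all many-body states.

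## II. Measurement-based cooling

Consider $N$ spins $1/2$ with an unknown Hamiltonian

$$H_0=\sum_{|I|\le2}h_I,\qquad \sum_{I\ni i}\|h_I\|\le g\quad\text{for every site }i .$$

Let $\hat\nu_i=S_i^z+\frac12$, $\hat\nu_I=\sum_{i\in I}\hat\nu_i$ and $\hat\nu=\sum_i\hat\nu_i$. The infidelity with $|{\downarrow\cdots\downarrow}\rangle$ is at most $\nu=\langle\hat\nu\rangle$. Step I of the protocol polarizes the spins, and Step II demagnetizes them. During Step I we allow unknown Larmor offsets $V=\sum_i\omega_i\hat\nu_i$, and we write $H=H_0+V$.

The controls are a uniform field and uniform rotations of all spins. The detector projects a block $W$ onto $S_W^z>0$, which we call a *click*, or onto $S_W^z\le0$. Pulses and measurements are instantaneous, and successive measurements are separated by a dead time $\tau$. A pulse, a measurement and the inverse pulse together measure the sign of $\mathbf u\cdot\mathbf S_W$ for any axis $\mathbf u$, without affecting the spins outside $W$.

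We use two standard forms of averaging [12].

- A strong field along $z$ replaces $H_0$ by its average $\bar H$ over rotations about $z$. This *secular* Hamiltonian conserves $\hat\nu$ and obeys the same bound $g$.
- Cycling through the twelve rotations of the tetrahedral group removes all tensors of rank 1 and 2. It replaces $H$ by an isotropic Hamiltonian, which commutes with every uniform rotation.

For a cycle period $\tau_p$, integrating Duhamel's formula by parts bounds the error in the propagator over a time $s$ by $2\tau_p\|H\|(1+2s\|H\|)$. These errors add over the protocol. An inverse-polynomial $\tau_p$ makes their sum at most $\epsilon$, so we treat the averaging as exact. The notation $\tilde O$ hides logarithmic factors.

**Theorem.** *Let $0<\epsilon<1$. From every initial state, Step I reaches $|{\downarrow\cdots\downarrow}\rangle$ with fidelity $1-O(\epsilon)$ using at most the following number $M$ of measurements.*

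1. *A moving single-spin detector with $\tau\le1/(4g)$ needs $M=2\lceil4N\ln(N/\epsilon)\rceil$.*
2. *Label the sites around a ring. For any $2\le n\le N$, a moving detector that reads arcs of $n$ or $n-1$ sites needs $M=\tilde O(n^3N^2/\epsilon)$, provided $\tau\|H\|\le\epsilon/M$.*
3. *A fixed detector covering all spins, with any dead time, needs $M=\tilde O\big(N^3/(\lambda^2\epsilon)\big)$ in each of these cases.*
   - *(a) $H_0$ is arbitrary and the offsets are static, with $|\omega_i-\omega_j|\ge\Delta\ge100g$ for $i\ne j$. Here $\lambda=1/16$.*
   - *(b) $V=0$ and $\bar H=\sum a_{ij}S_i^zS_j^z$ on a connected graph with $N\ge3$ and maximum degree $D$. The static couplings $a_{ij}$ are independent, with probability densities at most $\varrho$. Here $\lambda=1/2$, with probability at least $1-\eta$ over the couplings, for any chosen $\eta>0$.*
   - *(c) $H_0$ is arbitrary and the offsets are redrawn independently between rounds of the protocol. They are mutually independent, with mean zero, variance $w^2>0$ and $|\omega_i|\le2w$. Here $\lambda=112^{-2}[w/(g+2w)]^4$.*

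*The protocols use only the parameters and bounds named here. They do not use the individual couplings or offsets.*

### A. Measurement of single spins

Let the system evolve under $\bar H+V$. Choose a site $i$ uniformly at random and measure $S_i^z$. If the spin is up, measure $S_i^x$ after the dead time and ignore the result.

The first measurement conserves $\hat\nu$ and finds an up spin with probability $\nu/N$. Since $\|[\bar H+V,\hat\nu_i]\|\le g$, this spin still has $\langle\hat\nu_i\rangle\ge3/4$ at the second measurement. That measurement sets $\langle\hat\nu_i\rangle=1/2$ and leaves the other spins unchanged. Each cycle therefore multiplies $\nu$ by at most $1-1/(4N)$, which proves part 1.

### B. Coarse measurement by a sign detector

All measurements on $W$ conserve its total spin $J$. In the decomposition $\bigoplus_J\mathbb C^{2J+1}\otimes\mathcal M_J$ of the block, they act only on the first factor. We can therefore analyze each $J$ separately, although the controller does not know its value.

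Put $d=2J+1$. Let $|k\rangle$, for $0\le k\le2J$, be the state with $S_W^z=m=k-J$. Our first aim is to drive $k$ to zero. The case $J=0$ is trivial, so assume $J\ge1/2$.

#### 1. Click probabilities

For a tilt $0<\theta<\pi/2$, let $X=\cos\theta\,S_W^z+\sin\theta\,S_W^x$ and let $Q$ project onto $X>0$. Define

$$p_k=\langle k|Q|k\rangle,\qquad A=2J\cot^2\theta .$$

The following lemma shows that when $|0\rangle$ rarely clicks, every other level clicks much more often.

**Lemma 1.**

*(i) We have $\ln(1/p_0)\le\frac32A+\ln(8d)$, $\;p_0\le\sin^{2J}\theta$, and*

$$0\le-\frac{\partial\ln p_0}{\partial\ln\cot\theta}\le2\ln(1/p_0)+2 .$$

*(ii) We have $p_k\ge\min\{p_0,1/(60d^2)\}$ for all $k$, and $p_k\ge\min\{Ap_0,1/(60d^2)\}$ for $k\ge1$.*

*(iii) We have $p_k\ge1/120$ for $k\ge32+16\ln(1/p_0)$.*

*Proof.* Let $x_0\in\{\frac12,1\}$ be the smallest positive eigenvalue of $X$.

*The lowest level.* In $|0\rangle$, the variable $X+J$ is binomial with $2J$ trials and success probability $q=\sin^2(\theta/2)$. For $j>J$ we have $q^j(1-q)^{2J-j}\le[q(1-q)]^J$, so $p_0\le\sin^{2J}\theta$. In particular,

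$$J\cos^2\theta\le\ln(1/p_0).\tag{1}$$

The term $j=J+x_0$ has binomial coefficient at least $4^J/(2d)$. It gives $p_0\ge\sin^{2J+2}\theta/(8d)$, and hence $\ln(1/p_0)\le(J+1)\cot^2\theta+\ln(8d)\le\frac32A+\ln(8d)$.

Differentiating the binomial sum gives

$$-\frac{\partial\ln p_0}{\partial\ln\cot\theta}=2\cos\theta\,\big(J\cos\theta+\mathbb E[X\mid X>0]\big).$$

Successive terms of the tail have ratio at most $q/(1-q)$, so $\mathbb E[X\mid X>0]\le(1-q)/(1-2q)\le1/\cos\theta$. With Eq. (1), this proves (i).

*Moments.* For a general level, put $\mu=m\cos\theta$, $c_k=\sqrt{k(d-k)}$ and $R=\sin\theta\sqrt{d^2/4-m^2}$. Then

$$(X-\mu)|k\rangle=\tfrac12\sin\theta\,\big(c_{k+1}|k+1\rangle+c_k|k-1\rangle\big).\tag{2}$$

The variance of $X$ is $\sigma^2=\frac12\sin^2\theta\,(d^2/4-m^2-\frac14)\ge R^2/3$. Apply Eq. (2) twice and use $c_{k+2}^2\le2c_{k+1}^2$ and $c_{k-1}^2\le2c_k^2$. This gives $\mathbb E(X-\mu)^4\le3\sigma^4+\sigma^2$. If $\sigma^2\ge1/12$, the right side is at most $15\sigma^4$, and Hölder's inequality yields

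$$\mathbb E(X-\mu)_+=\tfrac12\mathbb E|X-\mu|\ge\sigma/\sqrt{60}.\tag{3}$$

*Levels with $m>0$.* If $\sigma^2\ge1/12$, Eq. (3) and Cauchy–Schwarz give $p_k\ge1/60$. Otherwise $\sin^2\theta<1/3$, so $\mu^2>1/6$, and Chebyshev's inequality gives $p_k\ge1/2$.

*Levels with $m\le0$ and $R\le x_0-\mu$.* These levels form an initial segment $k=0,1,\dots$, possibly empty. Applying $Q$ to Eq. (2) and taking norms gives

$$(x_0-\mu)\sqrt{p_k}\le\tfrac12\sin\theta\,\big(c_{k+1}\sqrt{p_{k+1}}+c_k\sqrt{p_{k-1}}\big).$$

At $k=0$ this implies $p_1\ge Ap_0$. By concavity, $\frac12\sin\theta\,(c_k+c_{k+1})\le R$. Induction then gives $p_0\le p_1\le p_2\le\cdots$ throughout the segment, which proves (ii) there.

*Levels with $m\le0$ and $R>x_0-\mu$.* Here $R>1/2$, so Eq. (3) applies. With suitable phases, the components $\psi_x$ of $|k\rangle$ in the eigenbasis of $X$ are real and satisfy

$$b_x\psi_{x+1}+b_{x-1}\psi_{x-1}=(m-x\cos\theta)\psi_x,\qquad b_x=\tfrac12\sin\theta\sqrt{d^2/4-(x+\tfrac12)^2}.$$

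We use a quadratic form of the kind known as a Turán determinant (see, for example, Ref. [13]):

$$G_x=2b_x^2(\psi_x^2+\psi_{x+1}^2)-2\big[m-(x+\tfrac12)\cos\theta\big]b_x\psi_x\psi_{x+1}.$$

The recurrence and $b_x^2-b_{x-1}^2=-\frac12x\sin^2\theta$ give $G_{x-1}-G_x=(x-\mu)\psi_x^2$. Since $G_J=0$, it follows that

$$G_x=\sum_{y>x}(y-\mu)\psi_y^2 .$$

Completing the square in $b_x\psi_{x+1}$ gives

$$G_x\ge\tfrac12F_x\psi_x^2,\qquad F_x=R^2-(x+\tfrac12-\mu)^2 .$$

Also $F_{x-1}-F_x=2(x-\mu)$. Therefore $G_{x-1}/F_{x-1}\le G_x/F_x$ whenever $x>\mu$ and $F_x>0$.

Let $e=x_0-1$. Since $0\le e+\frac12-\mu<R-\frac12$, we have $F_e>R-\frac14>R/2$. Iterate the last inequality from the largest eigenvalue not exceeding $\mu$ up to $e$. At the starting point, $G=\mathbb E(X-\mu)_+$ and $F\le R^2$. Hence $G_e\ge(F_e/R^2)\,\sigma/\sqrt{60}$. Cauchy–Schwarz gives $G_e\le\sigma\sqrt{p_k}$, so

$$p_k\ge\frac1{60}\Big(\frac{F_e}{R^2}\Big)^2\ge\frac1{60d^2}.\tag{4}$$

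This completes (ii).

For (iii), only $m\le0$ remains. By Eq. (1), $k\ge32+16J\cos^2\theta$. Since $k\le J$, this forces $\sin^2\theta\ge1/2$. Then

$$R^2\ge kJ\sin^2\theta\ge8+8\mu^2\ge4(x_0-\mu)^2 .$$

Thus $F_e\ge3R^2/4$, and Eq. (4) gives $p_k\ge1/120$. ∎

#### 2. Control parameters and the reset of a block

Let $|W|\le n$ and $0<\delta\le1/n$. Choose a run length $t=\tilde O(n/\delta)$ such that

$$t\ge Cn\ell^3/\delta,\qquad \ell=\ln t\ge20,$$

where $C$ is a large absolute constant. In particular, $t\ge Cn^2\ell^3$. The *reset* is built from four elements.

- **Scramble.** If $W$ is the whole system, apply a Haar-random uniform rotation. Otherwise make $\lceil(n+1)^2\ln(2n+2)\rceil$ measurements along independent, uniformly random axes and ignore the results.
- **Trial.** Scramble, and then measure along axes of polar angle $\theta$ with independent uniform azimuths. The trial fails at the first click. It succeeds after $t$ measurements without a click.
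- **Session.** Repeat trials at one tilt. Start no further trial once the session has used $C_1n$ trials or $C_1t\ell$ tilted measurements, where $C_1$ is an absolute constant fixed before $C$.
- **Scan.** Run $\lceil3\ell\rceil$ sessions at each of the tilts $\cot\theta_j=n^{-1/2}(1+1/(4\ell))^j$, for $j=0,1,\dots$, up to the first with $\cot\theta_j\ge t$. Stop the entire reset at the first success.

**Proposition 2.** *In the absence of Hamiltonian evolution, the reset takes any state to one with $\langle J+S_W^z\rangle\le\delta$. It preserves the distribution of $J$ and the reduced state outside $W$. It uses at most $\tilde O(n/\delta+n^3)$ measurements, and at most $\tilde O(n/\delta)$ if $W$ is the whole system.*

*Proof.* The conservation statements follow from the form of the measurements. There are $O(\ell^3)$ sessions, which gives the measurement count and at most $t$ trials in total. Now fix $J$.

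*Scrambling.* We claim that after a scramble every population lies in $[1/(2d),2/d]$, whatever the previous history. A Haar rotation gives exactly $1/d$.

Otherwise, let $Q_{\mathbf u}$ be the click projector along $\mathbf u$, and let $\Phi$ be the channel of one unread measurement along a random axis. It is an average of orthogonal projections in the Hilbert–Schmidt inner product, and

$$\langle O,(1-\Phi)O\rangle=\mathbb E\|[Q_{\mathbf u},O]\|_2^2 .$$

By rotational covariance, $\mathbb E[u_aQ_{\mathbf u}]=\kappa S_W^a$ for some $\kappa$. Multiplying by $S_W^a$, summing over $a$ and taking the trace gives $\kappa\,dJ(J+1)=\sum_{m>0}m\ge J(J+1)/2$. Thus $\kappa\ge1/(2d)$.

The functions $\sqrt3\,u_a$ are orthonormal on the sphere. For traceless $O$, Bessel's inequality gives

$$\mathbb E\|[Q_{\mathbf u},O]\|_2^2\ge3\kappa^2\sum_a\|[S_W^a,O]\|_2^2\ge6\kappa^2\|O\|_2^2\ge d^{-2}\|O\|_2^2 .$$

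The middle step holds because traceless operators contain only tensors of rank at least one. The scramble therefore ends within Hilbert–Schmidt distance $1/(2d)$ of the maximally mixed state, which proves the claim.

*One trial.* Let $\pi_k(j)$ be the joint probability of level $k$ and no click in the first $j$ measurements. Averaging over the azimuth decouples populations from coherences:

$$\pi(j+1)=T\pi(j),\qquad T_{kl}=|\langle k|(1-Q)|l\rangle|^2 .$$

The matrix $T$ is symmetric and nonnegative, with row sums $1-p_k$. We distinguish two ranges of tilts.

If $p_0>5\ell/t$, Lemma 1(ii) gives $p_k\ge5\ell/t$ for all $k$. The trial then succeeds with probability at most $t^{-5}$.

Now suppose $20/t\le p_0\le5\ell/t$. Then $p_0\le(8d)^{-2}$, so Lemma 1(i) gives $A\ge\frac13\ln(1/p_0)\ge\ell/4$. Consequently

$$p_k\ge\max\{4p_0,\,5\ell/t\}\qquad(k\ge1).\tag{5}$$

Let $T'$ and $\pi'$ be the restrictions to $k\ge1$. Put $f_k=T_{k0}$ for $k\ge1$, and $\beta=T_{00}=(1-p_0)^2$. Cauchy–Schwarz gives $f_k=|\langle k|Q|0\rangle|^2\le p_0p_k$, and $\sum_kf_k\le p_0$. We have

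$$\pi'(j+1)=T'\pi'(j)+f\,\pi_0(j),\qquad \pi_0(j+1)\ge\beta\,\pi_0(j).$$

Hence, entry by entry,

$$\pi'(t)\le T'^{\,t}\pi'(0)+\pi_0(t)\,z,\qquad z=\sum_{j\ge0}\beta^{-j-1}T'^{\,j}f=(\beta-T')^{-1}f .$$

By Eq. (5), the series converges and the first term has total weight at most $t^{-5}$.

The $k$th row sum and the $k$th column sum of $\beta-T'$ are at least $p_k-2p_0\ge p_k/2$, and its inverse has nonnegative entries. The row sums, with $f_k\le p_0p_k$, give $z_k\le2p_0$. The column sums give $\sum_kp_kz_k\le2p_0$. Put $k_0=32+16\ell$. We use the first bound for $k<k_0$, and the second with Lemma 1(iii) for $k\ge k_0$:

$$\sum_kk\,\pi_k(t)\le nt^{-5}+(2k_0^2+240n)\,p_0\,\pi_0(t)=nt^{-5}+O(n\ell^3/t)\,\pi_0(t).\tag{6}$$

*The scan succeeds.* At the first tilt $A\le1$, so $p_0\ge1/(36d)>20/t$. At the last tilt $p_0\le\sin\theta\le1/t$. Let $\theta_*$ be the last tilt with $p_0\ge20/t$. The derivative bound in Lemma 1(i) shows that $p_0\le40/t$ at $\theta_*$.

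A trial at $\theta_*$ therefore succeeds with probability at least $(1-p_0)^{2t}/(2d)\ge c/d$, for an absolute constant $c>0$. To bound its length, note that $1-T-\operatorname{diag}(p)$ is a graph Laplacian, so $1-T\ge\operatorname{diag}(p)$ as a quadratic form. The mean number of tilted measurements in the trial is at most

$$\frac2d\,\mathbf 1^{\mathsf T}(1-T)^{-1}\mathbf 1\le\frac2d\sum_k\frac1{p_k}\le\frac2d\big[(k_0+1)t+120d\big]=O(t\ell/d).$$

A sequence of $\lceil2d/c\rceil$ trials contains a success with probability at least $1-e^{-2}$. For large $C_1$, Markov's inequality shows that it fits within a session with probability at least $3/4$. Each session at $\theta_*$ thus succeeds with probability at least $1/2$, whatever the past. The probability of passing $\theta_*$ without a success is at most $2^{-3\ell}\le t^{-2}$.

Finally, sum the contributions to $\langle k\rangle$ over all trials up to $\theta_*$, weighting each trial by the probability that it is run. The weighted terms $\pi_0(t)$ add to at most one, because there is at most one success. Equation (6) gives

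$$\langle k\rangle\le O(n\ell^3/t)+nt^{-4}+nt^{-2}\le\delta$$

for sufficiently large $C$. ∎

#### 3. Jumping probe

A *round* consists of a random unitary $U$ that conserves $\hat\nu$, followed by the reset of a random block $W$ with $|W|\le n$. The pair $(U,W)$ is drawn independently in each round.

**Lemma 3.** *Suppose that, for some $\lambda>0$,*

$$\mathbb E\big[U^\dagger S_W^+S_W^-U\big]\ge\lambda\hat\nu .\tag{7}$$

*Then $\lceil(n/\lambda)\ln(2N/\epsilon)\rceil$ rounds with $\delta=\epsilon\lambda/(2n)$ give $\nu\le\epsilon$. They use $\tilde O\big(n^3/(\lambda^2\epsilon)+n^4/\lambda\big)$ measurements. The second term is absent when $W$ is the whole system.*

*Proof.* Tracing Eq. (7) over the one-excitation states gives $\lambda\le n/N$, so $\delta\le1/n$. On the block,

$$\hat\nu_W=(|W|/2-J)+k,\qquad S_W^+S_W^-=k(d-k)\le nk .$$

By Proposition 2, the reset lowers $\nu$ by at least $\langle S_W^+S_W^-\rangle/n-\delta$. A round therefore takes $\nu$ to at most $(1-\lambda/n)\nu+\delta$. Iterating from $\nu\le N$ proves the claim. ∎

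For a jumping probe, let $U$ be any secular evolution independent of $W$, and put $\Gamma_{ij}=\Pr(i,j\in W)$. Then

$$\mathbb E\,S_W^+S_W^-=\sum_{ij}\Gamma_{ij}S_i^+S_j^-\ge\lambda_{\min}(\Gamma)\,\hat\nu .$$

Choose the start of the arc uniformly, and give it length $n$ or $n-1$ with equal probability. For any vector $v$, the sums of $v$ over two arcs with the same start differ by a single entry $v_i$. Their squared moduli add to at least $|v_i|^2/2$, so $\lambda_{\min}(\Gamma)\ge1/(4N)$. Neglecting $H$ during the resets changes the final state by $O(M\tau\|H\|)$ in trace norm. This proves part 2.

A single arc length suffices when $\gcd(n,N)=1$. The eigenvalues of $\Gamma$ are then $n^2/N$ and $N^{-1}\sin^2(\pi nj/N)/\sin^2(\pi j/N)$ for $1\le j<N$. All are at least $4/N^3$, so the cost remains polynomial.

#### 4. Fixed probe covering the whole system

Now let $W$ contain all spins. During each reset we apply the tetrahedral pulse cycle. The resulting isotropic evolution acts only on the spaces $\mathcal M_J$, so Proposition 2 holds for any dead time. Between resets we wait for a time $s$ in the strong field, which gives $U(s)=e^{-is(\bar H+V)}$. It remains to prove Eq. (7). Fix a normalized state $\psi$ and put $\nu=\langle\psi|\hat\nu|\psi\rangle$.

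We need two inequalities. The first is the mean-value theorem of Montgomery and Vaughan [14], applied componentwise. If real frequencies $\Omega_i$ are separated by at least $\Delta$, and $s$ is uniform on $[0,s_0]$ with $s_0=4\pi/\Delta$, then

$$\tfrac12\sum_i\|v_i\|^2\le\mathbb E_s\Big\|\sum_ie^{-i\Omega_is}v_i\Big\|^2\le\tfrac32\sum_i\|v_i\|^2 .\tag{8}$$

The second concerns operators $O_I$ that are supported on $I$ and lower $\hat\nu_I$ by one. Such an operator satisfies $\|O_I\psi\|\le\|O_I\|\langle\hat\nu_I\rangle^{1/2}$. If weights $o_I\ge0$ on sets of at most $r$ sites obey $\sum_{I\ni i}o_I\le\alpha$ for every $i$, Cauchy–Schwarz gives

$$\sum_i\Big(\sum_{I\ni i}o_I\langle\hat\nu_I\rangle^{1/2}\Big)^2\le r\alpha^2\nu .\tag{9}$$

*(a) Separated Larmor frequencies.* Take $s$ uniform on $[0,s_0]$, and let $L(s)=\sum_ie^{-i\omega_is}S_i^-$. Differentiating $U(s')^\dagger L(s-s')U(s')$ with respect to $s'$ gives

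$$\|S^-U(s)\psi\|\ge\|L(s)\psi\|-\int_0^{s_0}\big\|[\bar H,L(s-s')]\,U(s')\psi\big\|\,ds'.$$

The vector $\phi=U(s')\psi$ is independent of $s$ and has mean excitation number $\nu$. Equation (9), with $r=2$ and $\alpha=2g$, gives $\sum_i\|[\bar H,S_i^-]\phi\|^2\le8g^2\nu$. Take the root mean square over $s$, and apply Minkowski's inequality and both sides of Eq. (8):

$$\big(\mathbb E_s\|S^-U(s)\psi\|^2\big)^{1/2}\ge\big(2^{-1/2}-\sqrt{12}\,gs_0\big)\sqrt\nu\ge\tfrac14\sqrt\nu .$$

Thus $\lambda=1/16$.

*(b) Ising interactions.* Let $E(Z)$ be the energy of the configuration whose set of up spins is $Z$. For distinct $i,j\notin Z$, the difference $E(Z\cup i)-E(Z\cup j)$ is a linear form in the couplings. Some edge other than $ij$ meets $i$ or $j$, and its coupling has coefficient $\pm1/2$. The form therefore has modulus below $\Delta$ with probability at most $4\varrho\Delta$.

Each pair of sites gives at most $4^D$ different forms. Choose $\Delta=\eta/(2\cdot4^D\varrho N^2)$. With probability at least $1-\eta$, all these differences have modulus at least $\Delta$. Now

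$$\langle Z|S^-U(s)|\psi\rangle=\sum_{i\notin Z}e^{-isE(Z\cup i)}\langle Z\cup i|\psi\rangle .$$

Applying Eq. (8) for each $Z$ and summing gives $\mathbb E_s\|S^-U(s)\psi\|^2\ge\nu/2$. The waiting time is $O(4^D\varrho N^2/\eta)$.

This case includes the short-range chain of Ref. [1] when its bonds are multiplied by arbitrarily weak, continuously distributed random factors. With the strong field along the $x$ axis of that model, the secular part is a pure Ising coupling.

*(c) Weak fluctuating fields.* Put $g'=g+2w$ and $s=w/(56g'^2)$. Expand

$$\chi=U(s)^\dagger S^-U(s)\psi=\sum_{r\ge0}\frac{(is)^r}{r!}\operatorname{ad}_{\bar H+V}^{\,r}(S^-)\,\psi .$$

The $r$th commutator is a sum of lowering operators $O_I$ with $|I|\le r+1$. Each depends only on the offsets in $I$. Let $\alpha_r=\max_i\sum_{I\ni i}\sup_\omega\|O_I\|$, so that $\alpha_0=1$.

At the next order, terms for which $i$ already lies in $I$ contribute at most $2(r+1)g'\alpha_r$. Terms that add $i$ to the support contribute at most $2g'\alpha_r$. Hence $\alpha_r\le(2g')^r(r+1)!$.

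The variables $\omega_i/w$ are orthonormal, so Bessel's inequality gives

$$\mathbb E\|\chi\|^2\ge\sum_i\|\mathbb E[\omega_i\chi/w]\|^2 .$$

The zeroth order does not contribute to $\mathbb E[\omega_i\chi/w]$, and the first order contributes $-iswS_i^-\psi$. At higher orders only terms with $i\in I$ survive, and $\mathbb E|\omega_i|\le w$. Equation (9) and the triangle inequality give

$$(\mathbb E\|\chi\|^2)^{1/2}\ge\Big[sw-\sum_{r\ge2}(r+1)^{3/2}(2g's)^r\Big]\sqrt\nu\ge(sw-28g'^2s^2)\sqrt\nu=\tfrac12sw\sqrt\nu ,$$

where we used $2g's\le1/56$. Thus $\lambda=(sw/2)^2$, which is the stated value.

In all three cases, Lemma 3 with $n=N$ completes the proof of the theorem. ∎

### C. Adiabatic demagnetization

Step II is the same in principle as in Ref. [1]. Remove the offsets and apply a field $B_0=2gN/\epsilon$. Comparison with the energy of $|{\downarrow\cdots\downarrow}\rangle$ shows that the ground state of $H_0+B_0S^z$ has $\nu\le2\|H_0\|/B_0\le\epsilon$.

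Suppose that $H_0+BS^z$ has a unique ground state and a gap at least $\gamma$ for all $0\le B\le B_0$. Lower the field linearly over a time $T_0$. By Theorem 3 of Ref. [15], the amplitude that leaves the ground state is at most

$$\frac1{T_0}\Big(\frac{2h}{\gamma^2}+\frac{7h^2}{\gamma^3}\Big),\qquad h=\frac{NB_0}2 .$$

A time polynomial in $N$, $g$, $1/\gamma$ and $1/\epsilon$ makes this at most $\sqrt\epsilon$. Steps I and II together then prepare the ground state of the unknown $H_0$ with fidelity $1-O(\epsilon)$.

## III. Concluding remarks

The loss of fidelity with block size observed in Ref. [1] is not a fundamental limit. With tilted measurements, a one-bit detector of any size, including one that covers the whole system, gives arbitrarily high fidelity at polynomial cost.

Some symmetry breaking is necessary for the whole-system detector. Any site permutation that commutes with $H$ also commutes with every control and measurement, so the weight of the permutation-invariant subspace is conserved. For a translation-invariant ring starting at infinite temperature, the fidelity with the polarized state cannot exceed $(1+o(1))/N$. Related obstructions for ancilla cooling appear in Ref. [6]. Cases (a)–(c) give three ways to remove this obstruction. In the first two, an experimenter who knew the spectrum could also use frequency-selective pulses, which our protocol does not need. In the third, the offsets may be far smaller than the interactions and do not label the sites.

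There is also a simple lower bound. Starting at infinite temperature, each record of $M$ binary outcomes contributes at most $2^{-N}$ to the fidelity with a pure state. Fidelity $1-\epsilon$ therefore requires $M\ge N+\log_2(1-\epsilon)$. The single-spin bound is optimal up to a logarithm. For the whole-system detector, the optimal power of $N$ at fixed $\epsilon$ and $\lambda$ lies between one and three.

Our constants are far from optimized, and we assume ideal measurements and fast pulses. The jumping block detector must also be fast, and Step II needs a gapped path. We have not treated a fixed detector covering only part of the system, where the cooling rate depends on transport.
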